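\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\schlicht}{{\mathcal S}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diff}{{\mathrm d}}
\newcommand{\e}{{\mathrm e}}
\newcommand{\imag}{{\mathrm i}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Extremal properties of Green functions in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find exact extremals for gradient estimates of Green functions of simply connected domains. The main result is a Bieberbach inequality for negative powers of the derivative: if $p$ exceeds an absolute constant, then the Koebe function maximizes every Taylor coefficient of $(\varphi')^{-p}$ over the schlicht class, and hence the corresponding integral means on every circle. For all $p>2$, we prove the asymptotic form of this statement with the best constant. We also obtain a sharp area theorem for all exponents between $-2$ and $2$, which joins Gr\"onwall's theorem to Brennan's conjecture.
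\end{abstract}

\maketitle

\section{Introduction}

\noindent{\bf Integral means of the derivative.}
We write $\D$ for the unit disk, $\T$ for its boundary, and $\diff A=\diff x\diff y/\pi$. The class $\schlicht$ consists of the univalent functions $\varphi(z)=z+a_2z^2+\cdots$ on $\D$. We normalize the Koebe function as
$$k(z)=\frac{z}{(1+z)^2},\qquad \frac1{k'(z)}=\frac{(1+z)^3}{1-z},$$
so that $z=1$ corresponds to the tip of the slit. For $p>0$, put
$$I_p(r,\varphi)=\frac1{2\pi}\int_{-\pi}^{\pi}|\varphi'(r\e^{\imag\theta})|^{-p}\diff\theta,
\qquad
\varphi'(z)^{-p}=\sum_{n=0}^\infty\alpha_n(\varphi;p)z^n .$$

Integral means of powers of $\varphi'$ measure the size of the gradient of the Green function. This is the point of view of Baranov and Hedenmalm \cite{BH}, who treated complex powers near $2$. For negative powers, Carleson and Makarov \cite{CM} showed that the Koebe function has the largest order of growth of $I_p$ when $p$ is large, and that it does not when $0<p<2$. Brennan's conjecture, recently proved in \cite{OAI}, places the transition at $p=2$. Binder, Ivrii, Prause, and Smirnov \cite{BIPS} gave a short proof and a stronger estimate.

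These results concern orders of growth. For $\varphi$ itself, the theorems of de Branges \cite{dB} and Baernstein \cite{Bae} say much more: $k$ is exactly extremal for each coefficient and on each circle. For negative powers of $\varphi'$, the closest results known to us are those of Leung \cite{Leu}, for the means of close-to-convex functions, and of Bertilsson \cite{Ber}, who proved that $k$ maximizes $|\alpha_n(\varphi;p)|$ when $n\le2p+1$. The behavior at the boundary is governed by the remaining coefficients.
\medskip

\noindent{\bf A Bieberbach inequality for negative powers.}
Our main theorem covers all coefficients at once.

\begin{thm}\label{thm-main}
There is an absolute constant $p_0$ such that
$$|\alpha_n(\varphi;p)|\le\alpha_n(k;p),\qquad n=1,2,3,\ldots,$$
for all real $p\ge p_0$ and all $\varphi\in\schlicht$. If equality holds for one $n$, then $\varphi$ is a rotation of $k$.
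\end{thm}

Parseval's formula turns this into an exact form of the Carleson--Makarov theorem.

\begin{cor}\label{cor-main}
If $p\ge2p_0$, then $I_p(r,\varphi)\le I_p(r,k)$ for all $\varphi\in\schlicht$ and $0<r<1$, with equality only for rotations of $k$.
\end{cor}

The constant $p_0$ is effective, but we have not computed it. We expect both statements to hold for all $p\ge2$, and we do not prove this. For every $p>2$ we do prove their asymptotic form, which is analogous to Hayman's regularity theorem \cite{Hay}. The ratio
$$\rho(z)=k'(|z|)/|\varphi'(z)|$$
is nonincreasing along radii (see Section \ref{sec-stab}). Let $\beta(\zeta)\in[0,1]$ be its radial limit at $\zeta\in\T$.

\begin{thm}\label{thm-asym}
For $\varphi\in\schlicht$ we have
\begin{equation}\label{eq-tips}
\sum_{\zeta\in\T}\beta(\zeta)^2\le1,
\end{equation}
with equality only for rotations of $k$. For every $p>2$,
$$\limsup_{n\to\infty}\frac{|\alpha_n(\varphi;p)|}{\alpha_n(k;p)}
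\le\sum_{\zeta\in\T}\beta(\zeta)^p
=\lim_{r\to1^-}\frac{I_p(r,\varphi)}{I_p(r,k)}.$$
\end{thm}

Thus for $p>2$, each $\varphi$ satisfies the inequalities of Theorem \ref{thm-main} and Corollary \ref{cor-main} for large $n$ and for $r$ near $1$. By \cite{CM}, the conclusion about the means fails for $0<p<2$. An inequality like \eqref{eq-tips}, for mappings normalized at a boundary tip, was shown in \cite{CM} to be equivalent to Brennan's conjecture. The new point in \eqref{eq-tips} is the exact constant for the normalization at an interior point.
\medskip

\noindent{\bf A sharp area theorem.}
Let $\Sigma$ be the class of univalent meromorphic functions $\psi(z)=z^{-1}+b_0+b_1z+\cdots$ on $\D$. For real $\tau\ne0$, write
$$h(z)=-z^2\psi'(z)=1-b_1z^2-\cdots,\qquad h(z)^{\tau/2}=1+\sum_{n=2}^\infty c_nz^n,$$
and put
$$\omega_\tau(x)=\frac{1+\tau x+x^2}{x^2(1+x)^\tau},\qquad
\Theta(\tau)=\tau^2\int_0^1\frac{1-x}{(1+x)^{\tau+1}}\,\diff x.$$

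\begin{thm}\label{thm-area}
For $\psi\in\Sigma$ and $0<|\tau|<2$,
$$\sum_{n=2}^\infty|c_n|^2\int_0^1x^n\omega_\tau(x)\,\diff x\le\Theta(\tau).$$
Equality holds if and only if $\psi$ omits a line segment and nothing else.
\end{thm}

At $\tau=2$ the inequality becomes Gr\"onwall's $\sum n|b_n|^2\le1$. For $\tau<0$ it implies $\int_\D|h|^\tau\diff A<+\infty$, which is Brennan's conjecture. A different $L^p$ extension of the area theorem, based on the norm of the Beurling transform, appears in \cite{BH}.
\medskip

\noindent{\bf Reformulation in terms of the Green function.}
Let $\Omega=\varphi(\D)$, and normalize its Green function by $G(\varphi(z))=\log|z|^2$. For Borel functions $\Phi\ge0$,
$$\int_\Omega|\partial G|^q\,\Phi(G)\,\diff A=\int_\D|z|^{-q}|\varphi'(z)|^{2-q}\,\Phi(\log|z|^2)\,\diff A(z).$$
So Corollary \ref{cor-main} takes the following form.

\begin{cor}
Let $q\ge2p_0+2$. Among simply connected domains with conformal radius $1$ at the pole of $G$, the radially slit plane maximizes $\int_\Omega|\partial G|^q\Phi(G)\,\diff A$ for every $\Phi\ge0$.
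\end{cor}

\noindent{\bf Discussion of methods.}
Section \ref{sec-area} rests on the count of maxima and saddles introduced in \cite{OAI}, in the streamlined form of \cite{BIPS}; see also \cite{Hed}. We apply it to a potential for which the segment is completely degenerate, and this makes the result sharp. Section \ref{sec-stab} shows that near $k$, the real parts of the coefficients vary only to second order. This phenomenon underlies the local Bieberbach theorems of Garabedian, Ross, and Schiffer \cite{GRS} and of Bombieri \cite{Bom}; we need it uniformly at all scales. The proof of \eqref{eq-tips} uses Marty's variation of the base point, and that of Theorem \ref{thm-main} uses the saddle point method. The only facts about univalent functions that we take for granted are classical ones from \cite[Chapters 2 and 3]{Dur}. The letters $C,c,m$ denote positive absolute constants, which may change from line to line.

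\section{An area identity}\label{sec-area}

\noindent{\bf Counting critical points.}
Assume for now that $\psi\in\Sigma$ is univalent in a neighborhood of $\overline\D$. Write $x=|z|^2$, and for $\eta\notin\psi(\T)$ put
$$V_\eta(z)=\frac{1-x}{|z(\psi(z)-\eta)|}.$$
This function vanishes on $\T$ and equals $1$ at the origin. It has $P\in\{0,1\}$ poles, and $\log V_\eta$ is strictly superharmonic. We compute that
$$\partial\log V_\eta=\frac{(1+x)(\eta-\Xi)}{2(1-x)z(\psi-\eta)},\qquad
\Xi=\psi-\frac{1-x}{1+x}\,\frac hz .$$
The map $\Xi$ is smooth on $\overline\D$, with $\Xi(0)=b_0$ and $\Xi=\psi$ on $\T$. The critical points of $V_\eta$ are the solutions of $\Xi(z)=\eta$, and at such a point $V_\eta=(1+x)/|h|$. Moreover,
$$\partial\Xi=-\frac{2\bar z^2h}{(1+x)^2}-\frac{1-x}{1+x}\,\frac{h'}z,\qquad
\bar\partial\Xi=\frac{2h}{(1+x)^2},$$
so the Jacobian of $\Xi$ is
\begin{equation}\label{eq-jac}
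J=\frac{(1-x)|h|^2}{(1+x)^3}\bigg\{\frac{1-x^2}x\Big|\frac{h'}h\Big|^2+4\re\frac{zh'}h-4\bigg\}.
\end{equation}
At a critical point, the Hessian determinant of $\log V_\eta$ is a negative multiple of $J$. Hence $J>0$ gives a saddle, while $J<0$ gives a maximum, by superharmonicity.

By Sard's theorem, for almost every $\eta$ the critical points are nondegenerate and finite in number. Let $N(\lambda)$ be the number of components of $\{V_\eta>\lambda\}$, the pole being included in this set. The minimum principle shows that the components are simply connected. For a regular level $\lambda>0$, the index theorem then says that the number of maxima above $\lambda$ minus the number of saddles above $\lambda$ is $N(\lambda)-P$, which is nonnegative. So for $q>0$,
\begin{equation}\label{eq-count}
\Delta_q(\eta):=\sum_{\text{maxima}}V_\eta^q-\sum_{\text{saddles}}V_\eta^q
=\int_0^\infty\big(N(\lambda)-P\big)\,\diff(\lambda^q)\ge0 .
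\end{equation}

\noindent{\bf The identity.}
Let $M_\tau(x)=1+\sum_{n\ge2}|c_n|^2x^n$ be the mean of $|h|^\tau$ over the circle $|z|^2=x$.

\begin{prop}\label{prop-id}
For $\psi$ as above and $\tau<2$, $\tau\neq0$,
$$\int_0^1(M_\tau-1)\,\omega_\tau\,\diff x+\frac{\tau^2}4\int_\C\Delta_{2-\tau}\,\diff A=\Theta(\tau).$$
\end{prop}

\begin{proof}
Put $q=2-\tau$ and $M=M_\tau$. The area formula gives
$$\int_\C\Delta_q\,\diff A=-\int_\D(1+x)^q|h|^{-q}J\,\diff A.$$
The circular means of $|h|^\tau|h'/h|^2$ and $|h|^\tau\re(zh'/h)$ are $4\tau^{-2}(xM')'$ and $2\tau^{-1}xM'$. By \eqref{eq-jac}, therefore,
\begin{equation}\label{eq-ode}
\frac{\tau^2}4\int_\D(1+x)^q|h|^{-q}J\,\diff A=\int_0^1\big\{f_1(xM')'+f_2M'-f_3M\big\}\diff x,
\end{equation}
where
$$f_1=\frac{(1-x)^2}{x(1+x)^\tau},\qquad f_2=\frac{2\tau x(1-x)}{(1+x)^{\tau+1}},\qquad
f_3=\frac{\tau^2(1-x)}{(1+x)^{\tau+1}}.$$
One checks that
$$xf_1'-f_2=-\frac{(1-x)(1+x+\tau x)}{x(1+x)^\tau},\qquad (xf_1'-f_2)'-f_3=\omega_\tau .$$
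Write $M=1+(M-1)$ and integrate by parts. The boundary terms
$$xf_1M'-(xf_1'-f_2)(M-1)$$
vanish at $x=1$, and also at $x=0$ because $M-1=O(x^2)$. So the right side of \eqref{eq-ode} equals $\int_0^1(M-1)\omega_\tau\diff x-\Theta(\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-area}]
Apply Proposition \ref{prop-id} to $\psi_r(z)=r\psi(rz)$ and let $r\to1^-$. Since $\omega_\tau\ge0$, the inequality follows by monotone convergence.

The segment corresponds to $|b_1|=1$, that is, to $h=1-z^2$ up to rotation. Then $J\equiv0$. As $c_n\to0$ for $\tau>-2$, the boundary terms above still vanish, and we have equality.

If $|b_1|<1$, then $J(0)=4|b_1|^2-4<0$, so $V_{b_0}$ has a strict local maximum at the origin. Choose a small closed disk about $0$ with no pole, and $\lambda_1<\lambda_2<1$ such that $V_{b_0}<\lambda_1$ on its boundary. These properties persist for the potentials of $\psi_r$, when $r$ is near $1$ and $\eta$ is near $b_0$. For such $r$ and $\eta$, we have $N(\lambda)-P\ge1$ whenever $\lambda_1<\lambda<\lambda_2$. Hence $\int\Delta_q\diff A$ stays away from $0$ as $r\to1^-$, and the inequality is strict.
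\end{proof}

\noindent{\bf A uniform estimate.}
We need Brennan's exponent with no logarithmic loss.

\begin{lem}\label{lem-end}
For $\varphi\in\schlicht$ and $0<r<1$, we have $I_2(r,\varphi)\le C/(1-r)$.
\end{lem}

\begin{proof}
We may assume $r\ge\frac12$. Let $\psi=1/\varphi$. Proposition \ref{prop-id}, applied to $\psi_r$ with $\tau=-2$, gives $\int\Delta_4\diff A\le\Theta(-2)=\frac83$.

Let $\eta=r\psi(\zeta)$, where $r<|\zeta|<\sqrt r$. This value is omitted by $\psi_r$, so $P=0$. For almost every such $\zeta$, \eqref{eq-count} and the Koebe distortion theorem give
$$\Delta_4(\eta)^{1/4}\ge\max V_\eta\ge V_\eta(\zeta)\ge\frac{1-r}{|\psi(r\zeta)-\psi(\zeta)|}\ge\frac c{|h(\zeta)|}.$$
Since $\diff A(\eta)=r^2|\zeta|^{-4}|h(\zeta)|^2\diff A(\zeta)$, the integral of $|h|^{-2}$ over the annulus is at most $C$. As $M_{-2}$ is increasing, $M_{-2}(r^2)\le C/(1-r)$. Finally, $1/|\varphi'|=|z/\varphi|^2/|h|\le16/|h|$.
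\end{proof}

\section{Mappings close to the Koebe function}\label{sec-stab}

\noindent{\bf Stability in the second coefficient.}
For a function $g$ on $\D$, we write $g^*(z)=\overline{g(\bar z)}$. We put $j(z)=1/k(z)=z+z^{-1}+2$.

\begin{lem}\label{lem-stab}
Let $F\in\schlicht$, $\delta=2+\re a_2(F)$, and $u=\log(k'/F')$, with $u(0)=0$. Then
$$|u(z)|\le\frac{C\sqrt\delta}{(1-|z|)^m},\qquad |u(z)+u^*(z)|\le\frac{C\delta}{(1-|z|)^m}.$$
\end{lem}

\begin{proof}
In this proof, $X\lesssim Y$ means $|X|\le C(1-|z|)^{-m}Y$. By Loewner's theorem and the density of slit mappings, we may assume that $F=\lim_{t\to\infty}\e^tw(z,t)$, where
$$\partial_tw=-w\,\frac{1+\kappa w}{1-\kappa w},\qquad w(z,0)=z,\qquad|\kappa(t)|=1.$$
Let $w_0=w_0^*$ be the solution for $\kappa\equiv1$. It satisfies $j(w_0)=\e^tj(z)$ and generates $k$. Both $w$ and $w_0$ have modulus at most $|z|$, and both are $\lesssim\e^{-t}$. Differentiation in $t$ shows that
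\begin{equation}\label{eq-E}
E:=\e^{-t}\big(j(w)-j(w_0)\big)=-2\int_0^t\e^{-s}(1-\kappa)\frac{1+w}{1-\kappa w}\,\diff s .
\end{equation}
Letting $t\to\infty$ and $z\to0$, we find $a_2(F)+2=2\int_0^\infty\e^{-s}(1-\kappa)\diff s$. Since $2\re(1-\kappa)=|1-\kappa|^2$, this gives
$$\delta=\int_0^\infty\e^{-s}|1-\kappa|^2\diff s.$$
Thus $E\lesssim\sqrt\delta$. The definition of $E$ may be rewritten as
\begin{equation}\label{eq-w}
w_0-w=\e^tE\,\frac{ww_0}{1-ww_0},
\end{equation}
whence $w-w_0\lesssim\e^{-t}\sqrt\delta$.

Replacing $(1+w)/(1-\kappa w)$ by $(1+w_0)/(1-w_0)$ in \eqref{eq-E} now causes an error $\lesssim\delta$. It follows that $E+E^*\lesssim\delta$. Likewise, replacing $w$ by $w_0$ on the right of \eqref{eq-w} causes an error $\lesssim\e^{-t}\delta$, so that $w+w^*-2w_0\lesssim\e^{-t}\delta$. For
$$X=\kappa w-w_0=(\kappa-1)w_0+(w-w_0)+(\kappa-1)(w-w_0)$$
we conclude that
$$X\lesssim\e^{-t}\big(|1-\kappa|+\sqrt\delta\big),\qquad X+X^*\lesssim\e^{-t}\big(|1-\kappa|^2+\delta\big).$$
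Finally, let $\Lambda(s)=2(1-s)^{-2}-2$. Differentiating Loewner's equation in $z$ gives $-\log F'=\int_0^\infty\Lambda(\kappa w)\diff t$, and hence
$$u=\int_0^\infty\big\{\Lambda(\kappa w)-\Lambda(w_0)\big\}\diff t.$$
The integrand differs from $\Lambda'(w_0)X$ by a term $\lesssim|X|^2$. Both estimates follow.
\end{proof}

\noindent{\bf Passing to small scales.}
For $\varphi\in\schlicht$ and $a\in\D$, the Koebe transform is
$$\varphi_a=\frac{\varphi\circ T_a-\varphi(a)}{(1-|a|^2)\varphi'(a)}\in\schlicht,\qquad T_a(\xi)=\frac{\xi+a}{1+\bar a\xi}.$$
Put $u=\log(k'/\varphi')$. For real $a$ we have $k_a=k$, so that
\begin{equation}\label{eq-transf}
\log\frac{k'}{\varphi_a'}=u\circ T_a-u(a),\qquad 2+\re a_2(\varphi_a)=-\tfrac12(1-a^2)\re u'(a).
\end{equation}
As $|a_2|\le2$, the function $\re u(a)=\log\rho(a)$ is nonincreasing on $[0,1)$. After a rotation, the same is true of $\rho$ on every radius.

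\begin{lem}\label{lem-loc}
Let $0<r<1$, $\eps=1-r$, and $\delta\ge\frac2r\re\{u(r^2)-u(r)\}$. Then, for $|z|\le\frac12(1+r)$, the function $v=u-u(r)$ satisfies
$$|v(z)|\le C\sqrt\delta\,\Big(1+\frac{|z-r|}\eps\Big)^m,\qquad
|v(z)+v^*(z)|\le C\delta\,\Big(1+\frac{|z-r|}\eps\Big)^m.$$
\end{lem}

\begin{proof}
We have $\int_{r^2}^r2(1-a^2)^{-1}\diff a\ge r/2$. So by \eqref{eq-transf}, some $a\in[r^2,r]$ has $2+\re a_2(\varphi_a)\le\delta$. The point $\xi=T_a^{-1}(z)$ satisfies
$$1-|\xi|^2=\frac{(1-a^2)(1-|z|^2)}{|1-az|^2}\ge\frac{\eps^2}{2(3\eps+|z-r|)^2}.$$
Apply Lemma \ref{lem-stab} to $\varphi_a$ at $\xi$ and at $T_a^{-1}(r)$, and subtract.
\end{proof}

If $\beta(1)>0$, then $\re u(r)$ converges, and we may let $\delta\to0$ as $r\to1^-$. After a rotation, this shows that whenever $\beta(\zeta)>0$,
\begin{equation}\label{eq-nt}
|\varphi'(z)|\sim\frac{|z-\zeta|}{8\beta(\zeta)}\qquad\text{as } z\to\zeta\text{ nontangentially}.
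\end{equation}

\section{The tips of a conformal mapping}

\noindent{\bf The area theorem at the endpoint.}
We say that $\psi\in\Sigma$ has a \emph{tip of weight} $\gamma>0$ at $\zeta\in\T$ if $|h(z)|\sim2|z-\zeta|/\gamma$ nontangentially. The segment has two tips, each of weight $1$.

\begin{lem}\label{lem-tip}
If $\psi\in\Sigma$ has tips $\zeta_i$ with weights $\gamma_i$, then
\begin{equation}\label{eq-tip1}
\int_0^1(M_{-2}-1)\,\omega_{-2}\,\diff x+\sum_i\gamma_i^2\le\frac83,
\end{equation}
and for every $\sigma\in\T$,
\begin{equation}\label{eq-tip2}
\sum_i\gamma_i^2\Big(\frac{1+\re(\bar\sigma\zeta_i)}2\Big)^2\le1 .
\end{equation}
\end{lem}

\begin{proof}
It is enough to consider finitely many tips. Take $\tau=s-2$ in Theorem \ref{thm-area}, write $1+\tau x+x^2=(1-x)^2+sx$, and let $s\to0^+$. By Fatou's lemma, the part with $(1-x)^2$ contributes at least the integral in \eqref{eq-tip1}. The part with $sx$ contributes at least the lower limit of $4s\int|h|^\tau\diff A$, taken over small disjoint sectors at the tips. A sector of opening $\vartheta<\pi$ at $\zeta_i$ gives $\gamma_i^2\vartheta/\pi$. Letting $\vartheta\to\pi$, we obtain \eqref{eq-tip1}.

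In \eqref{eq-tip2} we may assume, by continuity in $\sigma$ and a rotation, that $\sigma=-1$ and $\zeta_i\ne\pm1$. Let $\phi_t=j^{-1}(\e^tj)$, which maps $\D$ onto $\D$ slit along part of the positive radius. Then $\e^{-t}\psi\circ\phi_t\in\Sigma$, and the function $h$ associated with it is
$$h_t(z)=(1-z^2)\,\frac{h(\phi_t(z))}{1-\phi_t(z)^2}.$$
As $t\to\infty$, $h_t\to1-z^2$ locally uniformly. So the integral in \eqref{eq-tip1}, formed for $h_t$, has lower limit at least
$$\int_0^1\frac{x^2}{1-x^2}\,\frac{(1-x^2)^2}{x^2}\,\diff x=\frac23 .$$
Since $\phi_t(1)\to0$, the new mapping has a tip at $1$ whose weight tends to $1$. It also has a tip at each point $\phi_t^{-1}(\zeta_i)$. Using $|1-\zeta^2|^2=j(\zeta)(4-j(\zeta))$ on $\T$, we find its weight to be
$$\gamma_i\,\frac{4-j(\zeta_i)}{4-\e^{-t}j(\zeta_i)}\longrightarrow\gamma_i\,\frac{1-\re\zeta_i}2 .$$
Now \eqref{eq-tip2} follows from \eqref{eq-tip1}, because $\frac83-\frac23-1=1$.
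\end{proof}

\noindent{\bf Variation of the base point.}
We prove \eqref{eq-tips}. If $\beta(\zeta)>0$, then by \eqref{eq-nt}, $\varphi$ has a finite nontangential limit $\varphi(\zeta)$. This is an omitted value, so $|\varphi(\zeta)|\ge1/(2+|a_2|)$. The function $\psi=1/\varphi$ has a tip of weight $16|\varphi(\zeta)|^2\beta(\zeta)\ge\beta(\zeta)$ at $\zeta$. Put $B=\sum\beta(\zeta)^2$, so that $B\le\frac83$ by \eqref{eq-tip1}. We may assume $B>0$. Let
$$\mu=\frac1B\sum_\zeta\beta(\zeta)^2\,\bar\zeta .$$
Choose $\sigma$ in \eqref{eq-tip2} in the direction of $\bar\mu$. Jensen's inequality gives
\begin{equation}\label{eq-jensen}
B\,\Big(\frac{1+|\mu|}2\Big)^2\le\Big(\frac{2+|a_2|}4\Big)^4 .
\end{equation}

Let $B(a)$ be the corresponding sum for $\varphi_a$. By \eqref{eq-nt} and the chain rule,
$$B(a)=|\varphi'(a)|^2(1-|a|^2)^6\sum_\zeta\frac{\beta(\zeta)^2}{|\zeta-a|^8},
\qquad \partial\log B(0)=2a_2+4\mu .$$
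As $B(a)\le\frac83$, for $0<s<1$ the function $B(a)(1-|a|^2)^s$ attains its maximum at some $a\in\D$. There $B(a)\ge B(0)$. Differentiating at the maximum, in the coordinate $T_a^{-1}$, we see that the quantities $a_2$ and $\mu$ of $\varphi_a$ satisfy $2a_2+4\mu=s\bar a$. Hence $|\mu|\ge\frac12|a_2|-\frac s4$. Applied to $\varphi_a$, \eqref{eq-jensen} yields
$$B(0)\le B(a)\le\Big(1-\frac s4\Big)^{-2}\Big(\frac{2+|a_2(\varphi_a)|}4\Big)^2\le\Big(1-\frac s4\Big)^{-2}.$$
Letting $s\to0$, we get \eqref{eq-tips}.

If $B(0)=1$, then $B(a)$ has a maximum at $0$, so $|\mu|=\frac12|a_2|$ for $\varphi$ itself. Then \eqref{eq-jensen} forces $|a_2|=2$.
\medskip

\noindent{\bf The asymptotic formulas.}
We complete the proof of Theorem \ref{thm-asym}. Write $\eps=1-r$ and $\theta=\eps y$. Since $k'(r)\le\eps$, Lemma \ref{lem-end} gives
\begin{equation}\label{eq-rho2}
\int_{|y|\le\pi/\eps}\rho(r\e^{\imag\eps y})^2\,\diff y\le C.
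\end{equation}
Fix $0<s<1$, and put $Y=2/s$. The set $\mathcal E=\{\zeta:\beta(\zeta)\ge s\}$ is finite. For $\zeta\in\mathcal E$, Lemma \ref{lem-loc} shows that as $r\to1^-$,
\begin{equation}\label{eq-prof}
\frac{k'(r)}{\varphi'(r\zeta\e^{\imag\eps y})}=\frac{k'(r)}{\varphi'(r\zeta)}\cdot\frac{1+o(1)}{1-\imag y},\qquad |y|\le Y,
\end{equation}
where the first factor on the right has modulus tending to $\beta(\zeta)$.

We claim that $\rho<s$ on the rest of the circle $|z|=r$, if $r$ is near $1$. By \eqref{eq-prof}, $\rho<s$ on the two curves $y=\pm Y$ near $\zeta$. Since $\rho$ is nonincreasing along radii, the claim holds in a fixed neighborhood of each $\zeta\in\mathcal E$. On the remaining compact set of directions we have $\beta<s$, and the claim follows from monotonicity and compactness.

By \eqref{eq-rho2}, this part of the circle contributes $O(s^{p-2})$ to $\int\rho^p\diff y$. Using \eqref{eq-prof} and letting $s\to0$, we obtain
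$$\lim_{r\to1^-}\frac{2\pi k'(r)^p}\eps\,I_p(r,\varphi)=\sum_\zeta\beta(\zeta)^p\int_{-\infty}^\infty\frac{\diff y}{(1+y^2)^{p/2}}.$$
In the same way, Cauchy's formula with $\eps=1/n$ gives
$$\limsup_{n\to\infty}\frac{2\pi r^nk'(r)^p}\eps\,|\alpha_n(\varphi;p)|\le\sum_\zeta\beta(\zeta)^p\int_{-\infty}^\infty\frac{\e^{-\imag y}\diff y}{(1-\imag y)^p}.$$
The last integral equals $2\pi/(\e\,\Gamma(p))>0$. For $\varphi=k$ there is a single tip, with $\beta=1$, and the limit exists and equals this integral. The theorem follows. \qed

\section{The proof of the main theorem}

Throughout, $\varphi\in\schlicht$ is not a rotation of $k$. We put $L=-\log k'$.
\medskip

\noindent{\bf The saddle point.}
Given $n$ and $p$, define $r\in(0,1)$ by
$$rL'(r)=\frac{3r}{1+r}+\frac r{1-r}=\frac np,$$
and put $\eps=1-r$ and $\nu=pr$. Then $\nu\ge\min(p/2,n/5)$. We first prove the theorem when $\nu$, and hence $p$, exceeds a sufficiently large absolute constant.

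For $|y|\le\pi/\eps$, write $z=r\e^{\imag\eps y}$, $\lambda=1+y^2$, and
$$W(y)=\exp\{pL(z)-pL(r)-\imag n\eps y\}.$$
We have $|1+z|\le1+r$ and $|1-z|^2\ge\eps^2(1+4ry^2/\pi^2)\ge\eps^2\lambda^{4r/\pi^2}$. Therefore
\begin{equation}\label{eq-W}
|W|\le\lambda^{-\nu/5}.
\end{equation}
For $|y|\le1$, Taylor's formula gives $\log W=-\frac12b\nu y^2+O(\nu|y|^3)$, where $b=1+3\eps^2(1+r)^{-2}\in[1,4]$. Also $W(-y)=\overline{W(y)}$. So $Z=\int W\diff y$ is real, and $Z\sim\sqrt{2\pi/(b\nu)}$ as $\nu\to\infty$, uniformly in $r$. In particular,
\begin{equation}\label{eq-mom}
\int|y|^i\lambda^{2m-\nu/10}\diff y\le C\nu^{-i/2}Z,\qquad 0\le i\le4.
\end{equation}

Rotate $\varphi$ so that the maximum of $\rho$ on $|z|=r$ is attained at $r$, and call this maximum $\e^{-D}$. By the case of equality in the distortion theorem, $D>0$. Let $u=\log(k'/\varphi')$ and $v=u-u(r)$. Cauchy's formula gives $\alpha_n(k;p)>0$ and
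\begin{equation}\label{eq-ratio}
\frac{|\alpha_n(\varphi;p)|}{\alpha_n(k;p)}=\frac{\e^{-pD}}Z\bigg|\int W\e^{pv}\diff y\bigg|,
\qquad |W\e^{pv}|=(\e^D\rho)^p .
\end{equation}
We shall show that this ratio is at most $\e^{-pD/2}$.

By \eqref{eq-rho2}, the ratio is at most $C\sqrt\nu\,\e^{-(p-2)D}$. This suffices if $pD\ge4\log\nu$. We may therefore assume that
\begin{equation}\label{eq-small}
\delta:=\frac{2D}r=\frac{2pD}\nu\le\frac{8\log\nu}\nu\le\nu^{-1/2}.
\end{equation}

\noindent{\bf The linear term.}
Lemma \ref{lem-loc} applies with this $\delta$. Cauchy's estimates on disks of radius $\eps/2$ give, on our circle,
$$|v''|\le C\eps^{-2}\sqrt\delta\,\lambda^m,\qquad|(v+v^*)'|\le C\eps^{-1}\delta\,\lambda^m.$$
Both $|\varphi'|$ and $|k'|$ are stationary along the circle at $r$. Hence $v'(r)$ is real, and so $v'(r)=\frac12(v+v^*)'(r)=O(\delta/\eps)$. We integrate along the arc from $r$ to $z$, which has length $r\eps|y|$, and use $\sqrt\delta\,|y|\le\delta+y^2$. The result is
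\begin{equation}\label{eq-v}
|p(v+v^*)|\le C\nu\delta|y|\lambda^m,\qquad
|pv|\le C\sqrt\delta\,(\nu\delta+\nu y^2)\lambda^m.
\end{equation}
We now fix $m$ so that both \eqref{eq-v} and Lemma \ref{lem-loc} hold.

Put $\ell=Z^{-1}\int Wpv\,\diff y$. The substitution $y\mapsto-y$ shows that $\bar\ell=Z^{-1}\int Wpv^*\diff y$. By \eqref{eq-W}, \eqref{eq-mom}, \eqref{eq-small}, and \eqref{eq-v},
$$|\re\ell|\le C\delta\sqrt\nu,\qquad|\ell|\le C\sqrt\delta\log\nu.$$
Consequently,
\begin{equation}\label{eq-lin}
|1+\ell|\le1+\re\ell+\tfrac12|\ell|^2\le1+C\delta\sqrt\nu.
\end{equation}

\noindent{\bf The remainder.}
We next prove that
\begin{equation}\label{eq-rem}
\int|W|\,|\e^{pv}-1-pv|\,\diff y\le C\delta(\log\nu)^2Z.
\end{equation}
Define $Y>0$ by $(1+Y^2)^{m+1}=\delta^{-1/4}$. For $|y|\le Y$, \eqref{eq-v} and \eqref{eq-small} give
$$|pv|\le C\delta^{1/4}\Big(\nu\delta+\frac{\nu y^2}\lambda\Big)\le1+\frac\nu{10}\log\lambda .$$
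On this interval the integrand in \eqref{eq-rem} is thus at most
$$|W||pv|^2\e^{|pv|}\le C\delta\,(\log\nu+\nu y^2)^2\lambda^{2m-\nu/10},$$
and \eqref{eq-mom} gives the required bound.

Now let $Y<|y|\le\pi/\eps$ and $\theta=\eps y$. Define $s$ by $1-s=|\theta|/Y$. Since $Y$ is large, $\frac12<s<r$. We have $-D\le\re u\le0$ on $[0,r]$, so Lemma \ref{lem-loc} applies at the radius $s$, with $2\delta$ in place of $\delta$. It gives
$$|u(s\e^{\imag\theta})-u(s)|\le C\sqrt\delta\,(1+Y)^m\le1 .$$
Hence $|\varphi'(s\e^{\imag\theta})|\ge\e^{-1}|k'(s\e^{\imag\theta})|\ge cYk'(s)$. By monotonicity along radii,
$$\rho(r\e^{\imag\theta})\le\rho(s\e^{\imag\theta})\le C/Y\le\delta^c .$$
Also $\e^D\le C$, because $pD\le4\log\nu\le4\log p$. So by \eqref{eq-ratio} and \eqref{eq-rho2},
$$\int_{|y|>Y}|W\e^{pv}|\,\diff y\le C(C\delta^c)^{p-2}\le\delta^2$$
for large $\nu$. Furthermore, \eqref{eq-W}, \eqref{eq-v}, and $\nu\le\delta^{-2}$ give
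$$\int_{|y|>Y}|W|(1+|pv|)\,\diff y\le C\nu Y^{-\nu/5}\le\delta^2 .$$
As $\delta^2\le\delta\nu^{-1/2}\le C\delta Z$, this proves \eqref{eq-rem}.

Combining \eqref{eq-ratio}, \eqref{eq-lin}, and \eqref{eq-rem}, and recalling that $\nu\delta=2pD$, we arrive at
$$\frac{|\alpha_n(\varphi;p)|}{\alpha_n(k;p)}\le\e^{-pD}\Big(1+\frac{CpD}{\sqrt\nu}\Big)\le\e^{-pD/2}<1 .$$
This settles the theorem for all $n\ge n_0$ and all large $p$, where $n_0$ is an absolute constant.
\medskip

\noindent{\bf The first coefficients.}
The range $1\le n<n_0$ is covered by \cite{Ber}, but it also follows from Lemma \ref{lem-stab}. Rotate $\varphi$ so that $a_2\le0$, and put $\delta=2-|a_2|\in(0,2]$. Then
$$n!\,p^{-n}\alpha_n(\varphi;p)=(4-2\delta)^n+p^{-1}P_n,$$
where $P_n$ is a real polynomial in $1/p$ and the first $n$ Taylor coefficients of $-\log\varphi'$. By Lemma \ref{lem-stab}, these coefficients differ from those of $L$ by $O(\delta)$ in the real part and by $O(\sqrt\delta)$ in the imaginary part. The same is then true of $P_n$. So the ratio $R=\alpha_n(\varphi;p)/\alpha_n(k;p)$ satisfies
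$$\re R=(1-\delta/2)^n+O(\delta/p),\qquad \operatorname{Im}R=O(\sqrt\delta/p).$$
Hence $|R|^2\le1-\delta/2+C\delta/p<1$ for large $p$. This completes the proof of Theorem \ref{thm-main}. \qed

\begin{thebibliography}{99}

\bibitem{Bae} A. Baernstein II, {\em Integral means, univalent functions and circular symmetrization}. Acta Math. {\bf133} (1974), 139--169.

\bibitem{BH} A. Baranov, H. Hedenmalm, {\em Boundary properties of Green functions in the plane}. Duke Math. J. {\bf145} (2008), 1--24.

\bibitem{Ber} D. Bertilsson, {\em Coefficient estimates for negative powers of the derivative of univalent functions}. Ark. Mat. {\bf36} (1998), 255--273.

\bibitem{BIPS} I. Binder, O. Ivrii, I. Prause, S. Smirnov, {\em Brennan's conjecture and the universal integral means spectrum}. arXiv:2610.23853.

\bibitem{Bom} E. Bombieri, {\em On the local maximum property of the Koebe function}. Invent. Math. {\bf4} (1967), 26--67.

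\bibitem{dB} L. de Branges, {\em A proof of the Bieberbach conjecture}. Acta Math. {\bf154} (1985), 137--152.

\bibitem{CM} L. Carleson, N. G. Makarov, {\em Some results connected with Brennan's conjecture}. Ark. Mat. {\bf32} (1994), 33--62.

\bibitem{Dur} P. L. Duren, {\em Univalent functions}. Springer-Verlag, New York, 1983.

\bibitem{GRS} P. R. Garabedian, G. G. Ross, M. Schiffer, {\em On the Bieberbach conjecture for even $n$}. J. Math. Mech. {\bf14} (1965), 975--989.

\bibitem{Hay} W. K. Hayman, {\em The asymptotic behaviour of $p$-valent functions}. Proc. London Math. Soc. (3) {\bf5} (1955), 257--284.

\bibitem{Hed} H. Hedenmalm, {\em Geometric folding and maximal asymptotic variance}. arXiv:2611.09697.

\bibitem{Leu} Y. J. Leung, {\em Integral means of the derivatives of some univalent functions}. Bull. London Math. Soc. {\bf11} (1979), 289--294.

\bibitem{OAI} OpenAI, {\em Brennan's conjecture and sharp inverse-square integral means}. Preprint, September 2026.

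\end{thebibliography}
\end{document}
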